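\documentclass[12pt]{amsart}

\usepackage[left=1in, right=1in, top=.75in, bottom=.75in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SW}{\operatorname{SW}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}[section]

\title[Smooth structures when $\pi_1$ has even order]
{Infinitely many irreducible smooth structures on 4-manifolds with fundamental group of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of even order, and let $M$ be a closed, oriented, smoothable $4$--manifold with fundamental group $G$, Euler characteristic $e$ and signature $\sigma$. We prove that $M$ has infinitely many \textit{irreducible} smooth structures once $2e-3|\sigma|$ exceeds a constant depending only on $G$. Nothing is assumed about the parity of $b_2^+$, about $w_2$, or about the image of the fundamental class in $H_4(G)$. The proof performs the $\Z_2$--construction on a small piece of the manifold and attaches that piece along a torus to a Lefschetz fibration carrying the rest of the topology.
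\end{abstract}
\maketitle

\section{Introduction}

If a closed topological $4$--manifold has one smooth structure, must it have infinitely many? This is a basic open question in four--dimensional topology; see \cite{Stern} for the simply--connected case. A sharper version asks for structures that are {\it irreducible}, so that every connected sum decomposition has a homotopy $4$--sphere as a summand. We study both questions for manifolds with a given finite fundamental group and large second Betti number.

Two difficulties remain even in this range. The first is parity. Seiberg--Witten invariants of manifolds with $b_1=0$ are only useful when $b_2^+$ is odd, and the Bauer--Furuta invariants of connected sums \cite{Bauer} reach only some of the even values, and only with reducible examples. The second is that for a general group $G$, the homeomorphism type is not determined by $e$, $\sigma$ and the parity of the intersection form. One must also control $w_2$ and a bordism class, part of which lies in $H_4(G)$. So although many exotic manifolds with prescribed fundamental group are known, e.g. \cite{HK_algebraic}, \cite{GompfNew}, \cite{Park_group}, it is harder to show that a {\it given} manifold has exotic copies.

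The parity problem has recently been overcome for several groups of even order, by passing to a finite cover. Following the definite examples of \cite{LLP} and \cite{StipSzab}, Baykur, Stipsicz and Szab\'o \cite{BSS} introduced the {\it $\Z_2$--construction} and treated the cyclic groups $\Z_{4k+2}$. Arabadji and Morgan \cite{AM1} developed this construction, together with a fiber--reversing version for Lefschetz fibrations, to find irreducible structures on nearly all manifolds with $\pi_1=\Z_2$, odd intersection form and $2e-3|\sigma|\geq 0$. They treat even forms in \cite{AM2}. Other groups appear in \cite{HNP} and \cite{Tagliente}. The closest work to ours is that of Ladu and Tagliente \cite{LT}. They show that a non-spin manifold with $\pi_1=\Z_{4k}$ and $b_2^\pm$ large has either no smooth structures or infinitely many, and they build irreducible examples of signature zero whose fundamental group has $\Z_2$ as a direct factor. All of these groups have a subgroup of index two. We treat every group of even order, including $A_4$, $A_5$ and $SL_2(\mathbb F_5)$, and every smoothable homeomorphism type.

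\begin{theorem}\label{thm:main}
Let $G$ be a finite group of even order. There is a constant $C(G)$ such that every closed, oriented, smoothable $4$--manifold $M$ with $\pi_1(M)\cong G$ and
\[
2e(M)-3|\sigma(M)|\geq C(G)
\]
has infinitely many pairwise non-diffeomorphic irreducible smooth structures. Each of them has a symplectic universal cover.
\end{theorem}

The last assertion fails for every group of odd order; see Remark \ref{rmk:odd}. If we give up irreducibility in the non-spin case, the signature can be arbitrary. This extends the dichotomy of \cite{BSS} and \cite{LT} from cyclic groups to all groups of even order.

\begin{corollary}\label{cor:dichotomy}
Let $G$ be a finite group of even order. There is a constant $C'(G)$ such that a closed, oriented topological $4$--manifold with fundamental group $G$, non-spin universal cover and $\min(b_2^+,b_2^-)\geq C'(G)$ has either no smooth structures or infinitely many.
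\end{corollary}

Both statements come from the following result, which allows infinite groups. Throughout, $\Sx$ denotes $S^2\times S^2$, and $K3$ is oriented so that its signature is $-16$.

\begin{theorem}\label{thm:stable}
Let $M$ be a closed, oriented, smooth $4$--manifold whose fundamental group is residually finite and contains an element of order two. There is an integer $k_0$ such that for all $k\geq k_0$ and $s\geq 0$, the manifold $M\# sK3\#(k+s)\Sx$ has infinitely many pairwise non-diffeomorphic irreducible smooth structures. Each of them is finitely covered by a minimal symplectic manifold.
\end{theorem}

The point is that $k$ takes both parities. For one of them, $M\# k\Sx$ is not even almost complex. Our constants are not explicit, so we do not improve the numerical ranges known for cyclic groups, and manifolds with small $b_2$ remain out of reach.

\subsubsection*{Summary of techniques} The $\Z_2$--construction produces a manifold whose double cover is symplectic, with the deck transformation reversing the symplectic form. Applied to a whole manifold, it therefore needs a homomorphism $G\to\Z_2$. We apply it only to a product of surfaces, using the fiber--reversing involution of \cite{AM1}. This gives a piece $A$ with $\pi_1(A)=\Z_2$, which we attach along a torus that carries an involution $\tau\in G$. So we need a {\it subgroup} of order two, and not a quotient. In the universal cover, each lift of $A$ is attached along a single torus, and its symplectic form can be chosen independently of the others. Gluing along tori with a symplectic form that need not be equivariant is also an ingredient of \cite{LT}.

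The rest of the manifold has to lie in a prescribed bordism class. We start from the achiral Lefschetz fibrations of \cite{EF} and \cite{Baykur}, and remove their negative singular fibers by a version of the subtraction operation of \cite{EKKOS}. The fibrations we glue in map to $BG$ through a graph, so they change the bordism class only through the signature. We then correct the fundamental group with Gompf's torus sums \cite{GompfNew}.

\subsubsection*{Outline of paper} Section 2 collects background on stable classification, Lefschetz fibrations and the $\Z_2$--construction. Section 3 builds the auxiliary pieces, including $A$. In Section 4 we replace $M$ by a Lefschetz fibration, and in Section 5 we assemble the pieces and prove Theorem \ref{thm:stable}. Section 6 deduces Theorem \ref{thm:main} and Corollary \ref{cor:dichotomy}.

\section{Background}

Manifolds are smooth, oriented and connected unless we say otherwise.

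\subsection{Stable classification of $4$--manifolds}

Let $M$ be a closed $4$--manifold with fundamental group $G$. If the universal cover of $M$ is spin, then $w_2(M)$ is pulled back from a unique class $w\in H^2(G;\Z_2)$. Otherwise we set $w=\infty$.

\begin{definition}
A {\it $w$--structure} on a compact manifold $N$ is a map $u\colon N\to BG$ together with, if $w\neq\infty$, a null-homotopy of $w_2(N)+u^*w\colon N\to K(\Z_2,2)$. The bordism group of closed $4$--manifolds with $w$--structures is $\Omega_4(G,w)$. A structure is {\it normal} if $u$ induces an isomorphism on $\pi_1$ and, when $w=\infty$, the universal cover of $N$ is not spin.
\end{definition}

For $w\neq\infty$ and fixed $u$, the null-homotopies exist exactly when $w_2(N)=u^*w$, and then $H^1(N;\Z_2)$ acts freely and transitively on their homotopy classes. The manifold $M$ has a normal $w$--structure. By surgery on circles, every class in $\Omega_4(G,w)$ has a normal representative. If $G$ is finite, then $\Omega_4(G,w)$ is finitely generated of rank one \cite{Teichner}. Also $\Omega_4(G,\infty)\cong\Z\oplus H_4(G)$, where the first summand is the signature.

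\begin{theorem}[Kreck \cite{Kreck}]\label{thm:kreck}
If $X$ and $M$ have bordant normal $w$--structures, then $X\# a\Sx$ is diffeomorphic to $M\# b\Sx$ for some $a,b\geq 0$.
\end{theorem}

\begin{theorem}[Hambleton and Kreck {\cite[Theorem B]{HK_cancel}}]\label{thm:cancel}
Let $X$ and $Y$ be closed, oriented topological $4$--manifolds with finite fundamental group, such that $X\# a\Sx$ and $Y\# a\Sx$ are homeomorphic. If $X$ has $\Sx$ as a connected summand, then $X$ and $Y$ are homeomorphic.
\end{theorem}

Call a class in $\Omega_4(G,w)$ {\it elementary} if it has a representative with $u$ constant. Such a class is determined by its signature, which is divisible by $16$ when $w\neq\infty$. We write $X\sim M$ if $[X]-[M]$ is elementary.

\begin{lemma}\label{lem:graph}
Fix a map from a connected graph $\Lambda$ to $BG$, and suppose that $u\colon N\to BG$ factors through it. If $N$ is a closed $4$--manifold, then every $w$--structure with underlying map $u$ represents an elementary class. If $w\neq\infty$, then after a choice depending only on $\Lambda\to BG$, these structures correspond to the spin structures on $N$, compatibly with restriction.
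\end{lemma}

\begin{proof}
The choice is a null-homotopy of $w$ on $\Lambda$. Since $\Omega_3^{SO}=\Omega_3^{Spin}=0$, the oriented and spin bordism groups of $\Lambda$ in dimension four are those of a point.
\end{proof}

All of our cut--and--paste operations are instances of the next lemma.

\begin{lemma}\label{lem:glue}
Let $X$ and $X'$ be closed $4$--manifolds with $w$--structures.
\begin{enumerate}[(a)]
\item Let $\phi\colon U\to U'$ be an orientation--reversing diffeomorphism between codimension zero submanifolds of $X$ and $X'$, taking the structure on $U$ to the negative of the structure on $U'$. Then the structures on $X\setminus U$ and $X'\setminus U'$ combine to a structure on $(X\setminus U)\cup_\phi(X'\setminus U')$ representing $[X]+[X']$.
\item Let $T\subset X$ and $T'\subset X'$ be square zero tori. Every diffeomorphism $T\to T'$ which commutes up to homotopy with the maps to $BG$ is covered by a bundle map $\nu T\to\nu T'$ as in (a).
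\end{enumerate}
\end{lemma}

\begin{proof}
For (a), glue $X\times I$ to $X'\times I$ along $U\times\{1\}$. For (b), start with any orientation--reversing bundle map. If $w\neq\infty$, the two structures differ by a class in $H^1(T;\Z_2)$. We remove this difference by composing with a map $T\to SO(2)$ representing an integral lift of that class.
\end{proof}

We always glue along tori as in (b). Euler characteristic and signature are additive under these sums.

\subsection{Lefschetz fibrations and symplectic sums}

We refer to \cite[Chapters 8 and 10]{GompfStip} for Lefschetz fibrations. An {\it achiral} fibration may have negative critical points as well as positive ones. We write $t_c$ for the right--handed Dehn twist about $c$, and $\Mod(W)$ for the mapping class group of a surface $W$ relative to its boundary. This group is perfect when $W$ has genus at least three \cite{Korkmaz}.

By \cite[Theorem 5.1]{Baykur}, which refines \cite{EF}, every closed $4$--manifold is a union $X_+\cup X_-$, where $X_+$ and $-X_-$ are Lefschetz fibrations over the disk with homologically nontrivial vanishing cycles, inducing the same open book on the common boundary. Gluing the two pieces only along the complement of a neighborhood of the binding gives the form we need.

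\begin{theorem}\label{thm:achiral}
Every closed $4$--manifold can be written as $E\cup(\partial P\times D^3)$. Here $E\to S^2$ is an achiral Lefschetz fibration whose fiber $P$ has nonempty boundary, $\partial E=\partial P\times S^2$, and all vanishing cycles are nontrivial in $H_1(P)$.
\end{theorem}

A spin structure on a closed surface $F$ is the same as a quadratic form $q\colon H_1(F;\Z_2)\to\Z_2$. It extends over a $2$--handle attached to $F\times D^2$ along a vanishing cycle $c$, of either sign, exactly when $q(c)=1$ \cite{Stip_spin}. In that case $t_c$ preserves $q$.

\begin{lemma}\label{lem:spin}
Let $R\to\Sigma$ be a Lefschetz fibration whose monodromy preserves $q$ and whose vanishing cycles all have $q(c)=1$. The untwisted fiber sum of two copies of $R$ has a spin structure restricting to $q$ on $F$.
\end{lemma}

\begin{proof}
The complement of a regular fiber is built from $F\times D^2$ using gluing maps that preserve $q$ and $2$--handles as above, so $q$ extends over it. On the boundary $F\times S^1$, the extension is the product of $q$ with a spin structure on $S^1$. Both spin structures on $S^1$ are invariant under reflection, so the two copies match.
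\end{proof}

If $T\subset X$ and $T'\subset X'$ are square zero symplectic tori, then their sum is symplectic for every choice of gluing bundle map, after multiplying the form on $X'$ by a suitable nonzero constant \cite{GompfNew}. The constant may be negative. The forms are otherwise unchanged away from the tori. We use three results to get irreducibility.

\begin{theorem}\label{thm:minimal}
\begin{enumerate}[(i)]
\item {\rm (Stipsicz \cite{Stip_chern})} A relatively minimal Lefschetz fibration over a surface of positive genus has minimal total space.
\item {\rm (Usher \cite{Usher})} A symplectic sum of two minimal symplectic $4$--manifolds along surfaces of positive genus is minimal.
\item {\rm (Hamilton and Kotschick \cite{HamKot})} A minimal symplectic $4$--manifold with residually finite fundamental group is irreducible.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:descend}
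A closed $4$--manifold with an irreducible finite cover is irreducible.
\end{lemma}

\begin{proof}
A finite cover of $X_1\# X_2$ is a connected sum of covers of $X_1$, covers of $X_2$, and copies of $S^1\times S^3$. At most one of these summands is not a homotopy sphere, so some $X_i$ is covered by a homotopy sphere. By the Lefschetz fixed point theorem, that covering is trivial.
\end{proof}

\subsection{The $\mathbf{\Z_2}$--construction}\label{sec:Z2}

Let $F\subset Y$ be a surface with trivial normal bundle, and let $\Phi$ be a free orientation--reversing involution of $\partial\nu F= F\times S^1$. The {\it $\Z_2$--construction} of \cite{BSS} identifies each boundary point of $Y\setminus\nu F$ with its image under $\Phi$. The result is closed and oriented, and is double covered by two copies of $Y\setminus \nu F$ glued by $\Phi$. Following \cite[Section 3.1]{AM1}, we take $\Phi$ to be the product of an orientation--reversing involution $r$ of $F$ with the antipodal map of $S^1$, so that $r$ need not be free.

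We only need the case $Y=F\times\Sigma_m$. Let $B=\mathbb{RP}^2\#\Sigma_m$, and let $\iota$ be the deck transformation of its orientation cover $\widetilde B$. Then the $\Z_2$--construction along a fiber is
\[
(F\times\widetilde B)/(r\times\iota).
\]
This is an $F$--bundle over $B$ which is a product over $\Sigma_m\setminus D^2$.

\section{Preliminary constructions}

\subsection{Symplectic tori in Lefschetz fibrations}

Let $f\colon X\to\Sigma$ be a Lefschetz fibration with fiber $F$ of genus at least two. Choose disjoint one--holed tori $\Sigma^1,\dots,\Sigma^h$ in $\Sigma$, where $h$ is the genus of $\Sigma$, that contain no critical values. We call these the {\it handles} of $\Sigma$. Let $\alpha_j,\beta_j\subset\Sigma^j$ be simple closed curves meeting once. Suppose that $X$ contains two compatible product regions $H\times\Sigma$ and $F\times\Sigma^\circ$, where $H\subset F$ is a one--holed torus and $\Sigma^\circ\subset\Sigma$ is a connected subsurface containing some of the handles.

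\begin{lemma}\label{lem:tori}
For each $j$ let $a_j,b_j\subset F$ be disjoint nonseparating simple closed curves, which lie in $H$ unless $\Sigma^j\subset\Sigma^\circ$. Then $X$ has a symplectic form for which the disjoint square zero tori $a_j\times\alpha_j$ and $b_j\times\beta_j$ are all symplectic.
\end{lemma}

\begin{proof}
By the proof of \cite[Theorem 10.2.18]{GompfStip}, there is a closed $2$--form $\eta$ on $X$ which is positive on the fibers and standard near the critical points. For any such $\eta$, the form $\eta+Cf^*\omega_\Sigma$ is symplectic when $C$ is large.

Let $c\times\delta$ be one of the tori, lying over $\Sigma^j$. Choose a closed $1$--form $\theta$ supported in $\Sigma^j$ which restricts to a nowhere zero form on $\delta$ and to zero on the other curve of the pair $\alpha_j,\beta_j$. Choose a closed $1$--form $\lambda$ on $F$ which restricts to a nowhere zero form on $c$, and is supported in $H$ if $c\subset H$. Then $\lambda\wedge\theta$ is supported in a product region, and extends by zero to a closed form on $X$. It vanishes on fibers, near critical points, and on all the other tori, and it is an area form on $c\times\delta$. Add a large multiple of each of these forms to $\eta$, and then choose $C$. Since $f^*\omega_\Sigma$ vanishes on the tori, they are all symplectic.
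\end{proof}

\subsection{Caps}

\begin{definition}
A {\it cap} is a closed, spin, symplectic $4$--manifold $Z$ together with a square zero symplectic torus whose complement is simply--connected. To {\it cap off} a square zero torus $T\subset X$ is to sum $X$ with a cap along $T$.
\end{definition}

Capping off $T$ replaces $\pi_1(X)$ by its quotient by the normal closure of $\pi_1(T)$. If $X$ has a $w$--structure and $u|_T$ is null-homotopic, then the class of $X$ changes by an elementary class, by Lemma \ref{lem:glue}. Caps are minimal, since they are spin.

The $K3$ surface contains two disjoint {\it nuclei}, and has a symplectic form for which the regular fibers of both are symplectic; see \cite{GompfMrowka} and \cite[Section 5]{GompfNew}. A nucleus is simply--connected, has homology sphere boundary and hyperbolic intersection form, and contains a sphere meeting each fiber once. So $K3$ is a cap. Each time we use it, one nucleus is left untouched, and we call this a {\it spare nucleus}.

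\begin{lemma}\label{lem:nucleus}
Let $N\subset X$ be a nucleus.
\begin{enumerate}[(a)]
\item Cap off parallel fibers of $N$, using gluings that preserve spin structures, with caps of total signature $-16s$ and total Euler characteristic $24s+2j$, where $s,j\geq0$. The result is homeomorphic to $X\# sK3\#(j+s)\Sx$.
\item Knot surgery \cite{FS} on a fiber of $N$ does not change the homeomorphism type of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $N$ is replaced by a simply--connected spin manifold with the same boundary. Its intersection form is even and unimodular, and has the same rank and signature as the indefinite form of $N\# sK3\#(j+s)\Sx$, where $s=j=0$ in (b). So the two forms are isomorphic, and the identity of $\partial N$ extends to a homeomorphism \cite{Freedman}, \cite{Boyer}.
\end{proof}

Simply--connected spin symplectic manifolds with nonnegative signature are well known, e.g. \cite{Park_spin}. We include a proof of the exact statement that we need.

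\begin{proposition}\label{prop:caps}
There is a cap $Z_+$ with signature $16$. Every sufficiently large multiple of $4$ is a sum of Euler characteristics of caps with signature zero.
\end{proposition}

\begin{proof}
There is a surface bundle over a closed surface which has positive signature and a section of square zero \cite{EKKOS}. After pulling back to a finite cover of the base, we may assume that the monodromy is trivial on mod $2$ homology. Let $g_0$, $h_0$ and $\sigma_0>0$ be the fiber genus, base genus and signature. Removing a neighborhood of the section leaves a bundle $E_0$ with trivialized boundary, whose fiber $W$ has one boundary component.

Fix $n\geq1$ and $a,b\in\{0,1\}$. Let $F$ be a closed surface of genus $g=ng_0+1+a$, containing $n$ disjoint copies of $W$ and a one--holed torus $H$ disjoint from them. In $F\times\Sigma_{h_0}$, replace each $W\times\Sigma_{h_0}$ by $E_0$. Take the fiber sum of $2n$ copies of this bundle and one copy of $F\times\Sigma_l$, where $l=2ng_0+4+b\geq 2g$. The resulting bundle is spin by Lemma \ref{lem:spin}. Its base has genus $h=2nh_0+l$. By Novikov additivity its signature is $2n^2\sigma_0$, which we write as $16s$.

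Now apply Lemma \ref{lem:tori}. Over $2g$ of the handles of $\Sigma_l$, let $a_j$ and $b_j$ be parallel copies of the $j$th standard generator of $\pi_1(F)$. Over all other handles, use parallel copies of a curve in $H$. Cap off all $2h$ tori with $K3$. This kills $\pi_1(F)$ and a lift of each $\alpha_j$ and $\beta_j$, so the result is simply--connected, spin and symplectic. Its signature is $16(s-2h)$.

Since $s$ is quadratic in $n$ and $h$ is linear, we can fix $n$ so that $s>2h$ for all $a$ and $b$. Cap off $s-2h-1$ or $s-2h$ parallel fibers of a spare nucleus with $K3$, to reach signature $16$ or $0$. A fiber of another spare nucleus has a dual sphere, so these manifolds are caps. Those of signature zero have Euler characteristic
\[
e_{a,b}=4(g-1)(h-1)+24s,
\]
where $s$ does not depend on $a$ or $b$. These are positive multiples of $4$, and $e_{1,1}-e_{1,0}-e_{0,1}+e_{0,0}=4$. Hence their greatest common divisor is $4$.
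\end{proof}

\subsection{A piece with order two fundamental group}

Let $\tau\in G$ have order two, and let $w\in H^2(G;\Z_2)\cup\{\infty\}$ be arbitrary.

\begin{proposition}\label{prop:A}
For each $\epsilon\in\{0,1\}$, there is a closed $4$--manifold $A$ with a square zero torus $T_A$ and a $w$--structure, with the following properties.
\begin{enumerate}[(1)]
\item The map $u$ takes $\pi_1(A)$ isomorphically to $\langle\tau\rangle$, and $\pi_1(T_A)\to\pi_1(A)$ is onto.
\item The class of $A$ is elementary, $\sigma(A)\equiv 0\pmod{16}$, and $e(A)\equiv2\epsilon\pmod 4$.
\item The double cover $\widetilde A$ has a minimal symplectic structure for which the preimage of $T_A$ is a symplectic torus.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\subset\R^2$ be a round disk centered at the origin with $3-\epsilon$ holes, placed so that $D=-D$. Let $V\subset\R^3$ be the handlebody $D\times[-1,1]$, with its corners rounded symmetrically, and let $F_A=\partial V$. Let $c_0\subset F_A$ be the outer boundary circle of $D\times\{0\}$, which is nonseparating. Let $r$ be one of the linear maps $\operatorname{diag}(1,1,-1)$ and $-I$. Either one preserves $V$, reverses the orientation of $F_A$, and preserves the oriented curve $c_0$. In the notation of Section \ref{sec:Z2}, take $m=7$ and set
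\[
A_0=(F_A\times\widetilde B)/(r\times\iota).
\]
Since $e(B)$ is odd, $e(A_0)=e(F_A)e(B)\equiv 2\epsilon\pmod4$.

\underline{The $w$--structure.} The manifold $A_0$ bounds $Q=(V\times\widetilde B)/(r\times\iota)$. Let $u$ be the composite $Q\to B\to B\langle\tau\rangle\to BG$, where the middle map classifies $\widetilde B$. Let $L$ be the orientation line bundle of $B$ and $x=w_1(L)$, so that $w_2(B)=x^2$. The tangent bundle of $Q$ is the pullback of $TB\oplus L\oplus\R^2$ for the first choice of $r$, and of $TB\oplus L\oplus L\oplus L$ for the second. The Whitney formula gives $w_2(Q)=0$ and $w_2(Q)=x^2$, respectively. If $w\neq\infty$, then $u^*w$ is $0$ or $x^2$, according to the restriction of $w$ to $\langle\tau\rangle$. So for one choice of $r$, the map $u$ lifts to a $w$--structure on $Q$. Thus $A_0$ has a null-bordant $w$--structure, and $\sigma(A_0)=0$.

\underline{The tori.} Let $\alpha_j,\beta_j$ be the standard curves on $\Sigma_m\setminus D^2\subset B$, over which $A_0$ is a product. Let $\gamma$ be a band sum of the core of the crosscap with a parallel copy of $\alpha_1$. It is one--sided, meets $\beta_1$ once, and misses the other standard curves. Its preimage $\widetilde\gamma\subset\widetilde B$ is connected. Set $T_A=(c_0\times\widetilde\gamma)/(r\times\iota)$. This is a torus, and it has square zero because its double cover does.

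Let $a_1,b_1$ be disjoint push-offs of $c_0$. For $2\leq j\leq 7$, let $a_j,b_j$ be parallel copies of a standard generator of $\pi_1(F_A)$, chosen so that every generator occurs. The tori $a_j\times\alpha_j$ and $b_j\times\beta_j$ are disjoint from one another and from $T_A$, and $u$ is null-homotopic on them. Let $A$ be the result of capping them all off with $K3$. This kills $\pi_1(F_A)$ and the handles of $B$, which leaves $\pi_1(A)=\pi_1(\mathbb{RP}^2)$. Since $\gamma$ is one--sided, (1) holds. Capping with $K3$ preserves the conditions in (2).

\underline{The double cover.} In $F_A\times\widetilde B$, the preimages of all these tori are products of two nonseparating curves. (The curve $\widetilde\gamma$ meets a lift of $\beta_1$ once.) So they are disjoint, homologically essential, and Lagrangian for the product form. Choose a class in $H^2(F_A\times\widetilde B;\R)$ which is nonzero on each of them, and represent it by a form restricting to an area form on each, as in \cite[Lemma 1.6]{GompfNew}. Adding a small multiple of it to the product form makes all of the tori symplectic. Therefore $\widetilde A$ is a symplectic sum of the aspherical manifold $F_A\times\widetilde B$ with copies of $K3$, and it is minimal by Theorem \ref{thm:minimal}(ii).
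\end{proof}

\section{A Lefschetz fibration in the bordism class of $M$}\label{sec:model}

Fix a closed $4$--manifold $M$ with a normal $w$--structure, where $G=\pi_1(M)$, and fix $\tau\in G$.

\begin{proposition}\label{prop:model}
There is a relatively minimal Lefschetz fibration $X_1\to\Sigma$ with fiber $F$ of genus at least two, and a $w$--structure on $X_1$, such that $X_1\sim M$, $\sigma(X_1)\equiv\sigma(M)\pmod{16}$, and the following hold.
\begin{enumerate}[(1)]
\item The homomorphism $\rho\colon\pi_1(F)\to G$ induced by $u$ is onto. Its kernel is normally generated by nonseparating simple closed curves $k_1,\dots,k_l$.
\item There is a product region $H\times\Sigma$, with $H$ a one--holed torus, on which $u$ is null-homotopic.
\item There is a compatible product region $F\times\Sigma^\circ$, with $\Sigma^\circ$ of genus $l+1$, on which $u$ factors through the projection to $F$.
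\item There is a simple closed curve $y\subset F\setminus H$ which represents $\tau$ and meets $k_1$ transversely in one point.
\item If $w=\infty$, some singular fiber contains a torus of square $-1$ on which $u$ is null-homotopic.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{An achiral fibration with closed fiber}

Write $M=E\cup(\partial P\times D^3)$ as in Theorem \ref{thm:achiral}. Then $G$ is the quotient of $\pi_1(P)$ by the vanishing cycles. Let $\overline P$ be a mirror copy of $P$, and choose an immersed loop in $\overline P$ representing $\tau$. At each double point, and at one further point of the loop, take a connected sum with a torus and let one strand run over the new handle. The loop becomes a simple closed curve $y$, which meets the belt circle $k_1$ of the last handle once. Away from $y$, take connected sums with one more torus and with a surface of genus three. Call the resulting surface $P'$, and call the last two summands $H$ and $W_0$. Set
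\[
F=P\cup P',\qquad X_0=E\cup(P'\times S^2).
\]
Then $X_0\to S^2$ is an achiral Lefschetz fibration with fiber $F$.

Collapsing the added summands and folding $\overline P$ onto $P$ gives a retraction $F\to P$. Attaching $P'\times D^3$ to $M\times I$ along $\partial P\times D^3\times\{1\}$ gives a cobordism from $M$ to $X_0$. The $w$--structure on $\partial P$ extends over the fiber $P$. It therefore extends over $P'$, which is $\overline P$ summed with closed spin surfaces on which we take $u$ to be constant. So the structure extends over the cobordism, and $X_0$ is bordant to $M$. The map $u|_F$ is the composite $F\to P\to BG$.

Thus $\rho$ is onto. Its kernel is normally generated by the standard curves on the added summands (including $k_1$), a complete system of meridians of the handlebody $P\times I$ bounded by $P\cup\overline P$, and the vanishing cycles. The vanishing cycles are nonseparating in $F$, since they are nontrivial in $H_1(P)$ and $F$ retracts to $P$. This gives (1) and (4), and (2) holds for $X_0$.

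\subsection{Removing the negative critical points}

Let $d\subset P$ be the vanishing cycle of a negative critical point. Let $W_d\subset F\setminus H$ be the union of an annular neighborhood of $d$, the subsurface $W_0$, and a band joining them. Then $W_d$ has genus three, and $d$ is parallel to one of its two boundary components.

Since $d$ is nontrivial in $H_1(P)$, surgery on $d$ turns $P$ into a surface with no closed components. So $P\cup_d D^2$ is homotopy equivalent to a graph $\Lambda_d$. The map $F\to P\to\Lambda_d$ is null-homotopic on $W_d$. Hence up to homotopy, $u|_F$ factors as
\begin{equation}\label{eq:factor}
F\longrightarrow F/W_d\longrightarrow\Lambda_d\longrightarrow BG.
\end{equation}

Let $U\subset X_0$ be the preimage of a small disk about the negative critical value. It has the homotopy type of $F\cup_dD^2$. Consequently a $w$--structure on $U$ is determined by its restriction to $F$, and $u|_U$ also factors through $\Lambda_d$. If $w\neq\infty$, Lemma \ref{lem:graph} turns the structure on $F$ into a spin structure $q$. This extends over $U$, so $q(d)=1$.

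\begin{lemma}\label{lem:Rd}
There is a Lefschetz fibration $R_d$ over a closed surface, with fiber $F$ and monodromy supported in $W_d$, which has at least one critical point and all of whose vanishing cycles are $d$. It has a $w$--structure which restricts to the given one on $F$ and represents an elementary class.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Mod(W_d)$ be the stabilizer of $q$ if $w\neq\infty$, and the whole group otherwise. It contains $t_d$ and has finite index $n$. The twist $t_d$ is central in $\Mod(W_d)$, so the transfer homomorphism $\Mod(W_d)\to\Gamma/[\Gamma,\Gamma]$ sends it to the class of $t_d^n$. Since $\Mod(W_d)$ is perfect, the transfer is trivial. So $t_d^n$ is a product of commutators in $\Gamma$.

This relation defines a Lefschetz fibration with fiber $W_d$ over a closed surface, with trivialized boundary. Glue in the product of the base with $F\setminus W_d$, and let $R_d$ be the fiber sum of two copies of the result. Collapsing the $W_d$--fibration to a point, and projecting the remainder to $F\setminus W_d$, gives a map $R_d\to F/W_d$. By \eqref{eq:factor}, $u|_F$ extends to $R_d$ through $\Lambda_d$. If $w\neq\infty$, then $q$ extends over $R_d$ by Lemma \ref{lem:spin}. Now apply Lemma \ref{lem:graph}.
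\end{proof}

Let $U'\subset R_d$ be the preimage of a small disk about a critical value. There is an orientation--reversing diffeomorphism $U\to U'$ which covers a reflection of the disk and is the identity on $F$ and on the factor $H$ of $H\times D^2$. The $w$--structures agree on $F$, so Lemma \ref{lem:glue}(a) applies. The glued manifold $(X_0\setminus U)\cup(R_d\setminus U')$ fibers over the connected sum of the two bases, with one negative critical point fewer. Its class differs from $[X_0]$ by an elementary class.

Doing this for each negative critical point gives a Lefschetz fibration $X_0'\sim M$. The regions of the form $H\times(\text{base})$ fit together. The map $u$ is trivial on the fundamental group of each, and they are glued in a tree pattern along connected sets. So (2) continues to hold.

\subsection{Two further fiber sums}

If $w\neq\infty$, then $X_0'\sim M$ already implies $\sigma(X_0')\equiv\sigma(M)\pmod{16}$. Suppose $w=\infty$. Let $c\subset W_0$ bound a one--holed torus. Since $\Mod(W_0)$ is perfect, there is a Lefschetz fibration $R_c$ with fiber $F$, monodromy supported in $W_0$, and a single vanishing cycle $c$. As in Lemma \ref{lem:Rd}, $u|_F$ extends over $R_c$ through $F/W_0\to P$, so the class of $R_c$ is elementary. We have $e(R_c)\equiv1\pmod4$, and $R_c$ is almost complex, so $\sigma(R_c)$ is odd. We may therefore fiber sum $X_0'$ with between $1$ and $16$ copies of $R_c$ to make the signature congruent to $\sigma(M)$ modulo $16$. The singular fiber of $R_c$ contains the torus required in (5).

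In either case, we finish by taking a fiber sum with $F\times\Sigma_{l+1}$. This summand carries the product of the structure on $F$ with a spin structure on $\Sigma_{l+1}$. It has signature zero, and $u$ factors through $P$, so its class is zero by Lemma \ref{lem:graph}. Let $X_1$ be the result. Now (3) holds, and the other conditions are preserved. All vanishing cycles are essential, so $X_1$ is relatively minimal. This proves Proposition \ref{prop:model}. \qed

\medskip
\noindent {\bf Where the construction stands.} The manifold $X_1$ is symplectic and has the right bordism class up to signature. Its fundamental group is too large, and like every symplectic $4$--manifold it has $e+\sigma\equiv0\pmod4$. The next section corrects the first defect with caps, and lifts the second restriction with the piece $A$.

\section{Irreducible copies of $M\# sK3\#(k+s)\Sx$}

From now on, $G=\pi_1(M)$ is residually finite and $\tau\in G$ has order two. Choose a surjection $G\to\overline G$ onto a finite group in which $\tau$ survives. If $G$ is finite, take $\overline G=G$. For a manifold $X$ with a $w$--structure, $\widetilde X$ now denotes the cover determined by $\pi_1(X)\to G\to\overline G$, except that $\widetilde A$ is still the connected double cover of $A$.

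\subsection{Attaching the piece $A$}\label{sec:attach}

Let $X_1\to\Sigma$ be as in Proposition \ref{prop:model}. Number the handles of $\Sigma$ so that the first $l+1$ lie in $\Sigma^\circ$, and let $c_H\subset H$ be a nonseparating curve. We apply Lemma \ref{lem:tori} to the following curves:
\begin{itemize}
\item for $j\leq l$, both $a_j$ and $b_j$ are parallel copies of $k_j$;
\item $a_{l+1}=y$ and $b_{l+1}=c_H$;
\item for $j>l+1$, both $a_j$ and $b_j$ are parallel copies of $c_H$.
\end{itemize}
Write $\alpha=\alpha_{l+1}$ and $T=y\times\alpha$. By conditions (2) and (3) of Proposition \ref{prop:model}, $u$ is null-homotopic on every torus except $T$. Cap off all of the tori except $T$ with $K3$. We get a symplectic manifold $X_2\sim M$, in which $T$ is symplectic and there are at least three spare nuclei.

On $T$, the map $u$ sends $y$ to $\tau$ and $\alpha$ to $1$. Take $A$ from Proposition \ref{prop:A}. Because $\pi_1(T_A)\to\langle\tau\rangle$ is onto, there is a diffeomorphism $T\to T_A$ that commutes up to homotopy with the maps to $BG$. Let $X_3$ be the sum of $X_2$ and $A$ along these tori. By Lemma \ref{lem:glue}, $X_3\sim M$.

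\begin{lemma}\label{lem:pi1}
The $w$--structure on $X_3$ is normal.
\end{lemma}

\begin{proof}
We first show that the meridian of $T$ is trivial in $\pi_1(X_2\setminus T)$. Let $\beta'$ be a parallel copy of $\beta_{l+1}$. The torus $k_1\times\beta'$ meets $T$ once and misses the capped tori, so the meridian is a commutator of $k_1\times\{p\}$ with another loop, where $p\in\beta'\setminus\alpha$. The complement of the curves $\alpha_j,\beta_j$ in $\Sigma^\circ$ is connected. Moving $p$ in this complement, we can push $k_1\times\{p\}$ to the boundary of the cap attached along $k_1\times\alpha_1$, where it is null-homotopic. So the meridian is trivial.

By Seifert--Van Kampen, $\pi_1(X_3)$ is then the pushout of $\pi_1(X_2)\leftarrow\pi_1(T)\to\pi_1(A)$. The second map is onto and kills $\alpha$. So $\pi_1(X_3)$ is a quotient of $\pi_1(X_2)$, hence of $\pi_1(X_1)$, in which $\alpha$ dies. The group $\pi_1(X_1)$ is generated by $\pi_1(F)$ and lifts of the curves $\alpha_j,\beta_j$. The caps kill all of these lifts other than $\alpha$, and they kill every $k_j$. Therefore $\pi_1(F)\to\pi_1(X_3)$ factors through a surjection $G\to\pi_1(X_3)$. Its composite with $u_*$ is the identity of $G$, so $u_*$ is an isomorphism.

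If $w=\infty$, the torus of square $-1$ from Proposition \ref{prop:model}(5) misses all of the gluing tori. It lifts to the universal cover of $X_3$, which is therefore not spin.
\end{proof}

We still have $\sigma(X_3)\equiv\sigma(M)\pmod{16}$. Cap off parallel fibers of the first spare nucleus with copies of $K3$ or $Z_+$ until the signature equals $\sigma(M)$. Call the result $X^\epsilon$, where $\epsilon$ is the parameter in Proposition \ref{prop:A}. Its structure is normal and bordant to that of $M$. By Theorem \ref{thm:kreck},
\begin{equation}\label{eq:stable}
X^\epsilon\# a_\epsilon\Sx\ \cong\ M\#(a_\epsilon+d_\epsilon)\Sx
\end{equation}
for some $a_\epsilon\geq0$, where $2d_\epsilon=e(X^\epsilon)-e(M)$. All pieces other than $A$ are symplectic, so $e(X^\epsilon)+\sigma(X^\epsilon)\equiv2\epsilon\pmod 4$. Hence {\it $d_0$ and $d_1$ have opposite parity}.

\subsection{Reaching the homeomorphism type}\label{sec:homeo}

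Let $k$ be large and $s\geq0$. Choose $\epsilon$ so that $j=k-d_\epsilon$ is even. For $k$ larger than some $k_0$ that does not depend on $s$, we have $j\geq a_\epsilon$, and by Proposition \ref{prop:caps}, $2j$ is a sum of Euler characteristics of caps with signature zero. Cap off parallel fibers of the second spare nucleus of $X^\epsilon$ with these caps and with $s$ copies of $K3$. Call the result $Y$. By Lemma \ref{lem:nucleus}(a) and \eqref{eq:stable}, $Y$ is homeomorphic to
\[
X^\epsilon\# sK3\#(j+s)\Sx\ \cong\ M\# sK3\#(k+s)\Sx.
\]
For $m\geq1$, let $Y_m$ be the result of knot surgery on a fiber of the third spare nucleus of $Y$, using the $(2,2m+1)$ torus knot $K_m$. By Lemma \ref{lem:nucleus}(b), every $Y_m$ is homeomorphic to $Y$.

\subsection{Irreducibility}

\begin{lemma}\label{lem:cover}
The covers $\widetilde Y$ and $\widetilde Y_m$ are minimal symplectic manifolds. The form on $\widetilde Y$ can be chosen so that the lifts of the knot surgery torus are symplectic.
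\end{lemma}

\begin{proof}
Since $\pi_1(F)\to\overline G$ is onto, $\widetilde X_1$ fibers over $\Sigma$ with connected fibers. Its vanishing cycles are lifts of essential curves. After a perturbation to separate the critical values, it is a relatively minimal Lefschetz fibration, so it is minimal by Theorem \ref{thm:minimal}(i). Give it the pullback of the form from Section \ref{sec:attach}.

The cover $\widetilde Y$ is obtained from $\widetilde X_1$ by a sequence of torus sums, each of which attaches a new piece along a single torus. Every cap lifts to $|\overline G|$ copies of itself. The image of $\pi_1(T)$ in $\overline G$ has order two, so $T$ has $|\overline G|/2$ lifts, each a double cover of $T$. Along each of them we attach one copy of $\widetilde A$, using the preimage of $T_A$. All of these pieces are minimal and symplectic, and all gluing tori are symplectic. We may multiply the form on each new piece by whatever nonzero constant the gluing requires. So $\widetilde Y$ is symplectic, and it is minimal by Theorem \ref{thm:minimal}(ii).

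The knot $K_m$ is fibered, so knot surgery is a symplectic sum with the aspherical manifold $S^1\times S^3_0(K_m)$ \cite{FS}. The same argument therefore applies to $\widetilde Y_m$.
\end{proof}

The group $\pi_1(\widetilde Y_m)$ is a subgroup of $G$, so it is residually finite. By Theorem \ref{thm:minimal}(iii) and Lemma \ref{lem:descend}, every $Y_m$ is irreducible.

\subsection{Distinguishing the smooth structures}\label{sec:SW}

For a closed $4$--manifold $N$ with $b_2^+>1$, regard the Seiberg--Witten invariant $\SW_N$ as an element of the group ring of the lattice $H_2(N)/\text{torsion}$. Let $\ell(N)$ be the number of lattice points in the convex hull of its support. This is an invariant of the oriented diffeomorphism type of $N$.

The manifold $\widetilde Y$ contains several disjoint nuclei, so $b_2^+(\widetilde Y)>1$. By Taubes \cite{Taubes_symp}, the canonical spin$^c$ structure has invariant $\pm1$, and no other spin$^c$ structure with nonzero invariant has the same first Chern class modulo torsion. Hence $\SW_{\widetilde Y}\neq0$. Let $T_1,\dots,T_n$ be the lifts of the knot surgery torus, where $n=|\overline G|$. The knot surgery formula \cite{FS} gives
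\[
\SW_{\widetilde Y_m}=\pm\SW_{\widetilde Y}\cdot\prod_{i=1}^n\Delta_{K_m}\big(\exp(2[T_i])\big),
\]
where $\Delta_{K_m}$ is the symmetrized Alexander polynomial, which has degree $m$. (When $G$ is infinite, we use the form of this formula that does not assume simple connectivity, which follows from \cite{MengTaubes} and \cite{Taubes_tori}.)

The convex hull of the support of a product is the Minkowski sum of those of the factors. So the convex hull for $\widetilde Y_m$ contains a lattice translate of the segment from $-2m[T_1]$ to $2m[T_1]$. The torus $T_1$ is symplectic, so its class is not torsion. Therefore
\begin{equation}\label{eq:ell}
\ell(\widetilde Y_m)\geq4m+1.
\end{equation}
A closed manifold has only finitely many $n$--fold covers, and each has two orientations. By \eqref{eq:ell}, only finitely many of the $Y_m$ can be diffeomorphic to any one manifold. Together with Section \ref{sec:homeo} and Lemma \ref{lem:cover}, this proves Theorem \ref{thm:stable}. \qed

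\section{Finite fundamental groups}

\subsection{Proof of Theorem \ref{thm:main}}

Let $G$ be finite of even order, so that it contains an element of order two. There are finitely many $w\in H^2(G;\Z_2)\cup\{\infty\}$. For each of them, the quotient of $\Omega_4(G,w)$ by the subgroup generated by $[K3]$ is finite. Choose a representative of every coset which has a normal structure and signature in $[0,16)$. This gives a finite list $M_1,\dots,M_p$. Let $k_1\geq1$ be an integer which serves as $k_0$ in Theorem \ref{thm:stable} for every $M_i$, and set
\[
C(G)=4k_1+\max_i\big(2e(M_i)+3\sigma(M_i)\big).
\]

Let $M$ be as in Theorem \ref{thm:main}, with any smooth structure, and orient it so that $\sigma(M)\leq0$. Then $[M]=[M_i]+s[K3]$ for some $i$ and $s$, and $s\geq0$ by comparing signatures. Since $e\equiv\sigma\pmod2$ for closed $4$--manifolds, there is an integer $k$ with $e(M)=e(M_i)+24s+2k$. Then
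\[
C(G)\leq 2e(M)+3\sigma(M)=2e(M_i)+3\sigma(M_i)+4k,
\]
so $k\geq k_1$. The manifolds $M$ and $M_i\# sK3\#(k+s)\Sx$ have bordant normal structures and equal Euler characteristics. By Theorems \ref{thm:kreck} and \ref{thm:cancel}, they are homeomorphic. Theorem \ref{thm:stable} now gives the required smooth structures. We took $\overline G=G$, so their universal covers are symplectic. \qed

\subsection{Proof of Corollary \ref{cor:dichotomy}}

For each $x$ in the finite group $H_4(G)$, choose a manifold $M_x$ with a normal structure representing $(0,x)\in\Omega_4(G,\infty)$. Let $M$ be smooth with non-spin universal cover, oriented so that $t=-\sigma(M)\geq0$. Then $M$ is bordant to $M_x\# t\CPbar$ for some $x$. If $b_2^+(M)$ exceeds a constant depending only on $G$, then $k=b_2^+(M)-b_2^+(M_x)$ is positive and large enough for Theorem \ref{thm:stable} to apply to $M_x$. By Theorems \ref{thm:kreck} and \ref{thm:cancel}, $M$ is homeomorphic to $M_x\# k\Sx\# t\CPbar$, and hence to each $Y_m\# t\CPbar$. The universal cover of the latter is a blow-up of $\widetilde Y_m$. Blowing up multiplies the Seiberg--Witten invariant by a nonzero factor, so \eqref{eq:ell} still holds. The argument of Section \ref{sec:SW} gives infinitely many diffeomorphism types. \qed

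\subsection{Conclusion}

We end with two comments on the hypotheses.

\begin{rmk}\label{rmk:odd}
Suppose $G$ has odd order, and that $b_2^+(M)$ and $b_2^-(M)$ are both even. Such manifolds exist with $2e-3|\sigma|$ arbitrarily large. The universal cover of $M$ has $e\pm\sigma\equiv2\pmod4$, so it is not almost complex with either orientation. Thus the conclusion of Theorem \ref{thm:main}, including the symplectic covers, holds for a finite group {\it if and only if} that group has even order. Our methods say nothing about whether these manifolds of odd order fundamental group have irreducible structures of some other kind.
\end{rmk}

\begin{rmk}
Suppose $G$ has even order but no subgroup of index two, and that $b_2^+(Y_m)$ is even. Then the deck group does not preserve any symplectic form on $\widetilde Y_m$ (inducing the given orientation), even up to sign. Indeed, the signs would define a homomorphism $G\to\Z_2$. This must be trivial, so the form would descend to $Y_m$ and force $b_2^+$ to be odd. So these examples cannot be obtained as quotients by groups of symplectic and anti-symplectic maps, which is why we perform the $\Z_2$--construction on only one piece.
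\end{rmk}

\begin{thebibliography}{EKKOS02}

\bibitem[AM25a]{AM1} M.~Arabadji and P.~Morgan, \emph{Geography of irreducible 4-manifolds with order two fundamental group}, arXiv:2502.07689.

\bibitem[AM25b]{AM2} M.~Arabadji and P.~Morgan, \emph{Irreducible 4-manifolds with order two fundamental group and even intersection form}, arXiv:2510.17047.

\bibitem[Bau04]{Bauer} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004), 21--40.

\bibitem[Bay06]{Baykur} R.~\.I.~Baykur, \emph{K\"ahler decomposition of 4-manifolds}, Algebr. Geom. Topol. 6 (2006), 1239--1265.

\bibitem[BSS24]{BSS} R.~\.I.~Baykur, A.~I.~Stipsicz and Z.~Szab\'o, \emph{Smooth structures on four-manifolds with finite cyclic fundamental groups}, arXiv:2406.09007.

\bibitem[Boy86]{Boyer} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

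\bibitem[EKKOS02]{EKKOS} H.~Endo, M.~Korkmaz, D.~Kotschick, B.~Ozbagci and A.~Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology 41 (2002), 961--977.

\bibitem[EF06]{EF} J.~B.~Etnyre and T.~Fuller, \emph{Realizing 4-manifolds as achiral Lefschetz fibrations}, Int. Math. Res. Not. (2006), Art. ID 70272.

\bibitem[FS98]{FS} R.~Fintushel and R.~J.~Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem[Fre82]{Freedman} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[Gom95]{GompfNew} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[GM93]{GompfMrowka} R.~E.~Gompf and T.~S.~Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993), 61--111.

\bibitem[GS99]{GompfStip} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

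\bibitem[HK90]{HK_algebraic} I.~Hambleton and M.~Kreck, \emph{Smooth structures on algebraic surfaces with finite fundamental group}, Invent. Math. 102 (1990), 109--114.

\bibitem[HK93]{HK_cancel} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. 443 (1993), 21--47.

\bibitem[HaK06]{HamKot} M.~J.~D.~Hamilton and D.~Kotschick, \emph{Minimality and irreducibility of symplectic four-manifolds}, Int. Math. Res. Not. (2006), Art. ID 35032.

\bibitem[HNP24]{HNP} R.~Harris, P.~Naylor and B.~D.~Park, \emph{Exotic definite four-manifolds with non-cyclic fundamental group}, arXiv:2406.06413.

\bibitem[Kor02]{Korkmaz} M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. 26 (2002), 101--114.

\bibitem[Kre99]{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

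\bibitem[LT26]{LT} R.~Ladu and S.~Tagliente, \emph{On smooth structures over 4-manifolds with fundamental group of even order}, arXiv:2603.29794.

\bibitem[LLP23]{LLP} A.~S.~Levine, T.~Lidman and L.~Piccirillo, \emph{New constructions and invariants of closed exotic 4-manifolds}, arXiv:2307.08130.

\bibitem[MT96]{MengTaubes} G.~Meng and C.~H.~Taubes, \emph{$\underline{SW}=$ Milnor torsion}, Math. Res. Lett. 3 (1996), 661--674.

\bibitem[Par02]{Park_spin} J.~Park, \emph{The geography of spin symplectic 4-manifolds}, Math. Z. 240 (2002), 405--421.

\bibitem[Par07]{Park_group} J.~Park, \emph{The geography of symplectic 4-manifolds with an arbitrary fundamental group}, Proc. Amer. Math. Soc. 135 (2007), 2301--2307.

\bibitem[Ste06]{Stern} R.~J.~Stern, \emph{Will we ever classify simply-connected smooth 4-manifolds?}, in Floer homology, gauge theory, and low-dimensional topology, Clay Math. Proc. 5, 2006, 225--239.

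\bibitem[Sti00]{Stip_chern} A.~I.~Stipsicz, \emph{Chern numbers of certain Lefschetz fibrations}, Proc. Amer. Math. Soc. 128 (2000), 1845--1851.

\bibitem[Sti01]{Stip_spin} A.~I.~Stipsicz, \emph{Spin structures on Lefschetz fibrations}, Bull. London Math. Soc. 33 (2001), 466--472.

\bibitem[SS23]{StipSzab} A.~I.~Stipsicz and Z.~Szab\'o, \emph{Exotic definite four-manifolds with non-trivial fundamental group}, preprint, 2023.

\bibitem[Tag26]{Tagliente} S.~Tagliente, \emph{Exotic structures on 4-manifolds with infinite dihedral fundamental group}, arXiv:2603.17013.

\bibitem[Tau95]{Taubes_symp} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822; \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem[Tau01]{Taubes_tori} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and 4-manifolds with essential tori}, Geom. Topol. 5 (2001), 441--519.

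\bibitem[Tei93]{Teichner} P.~Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. 295 (1993), 745--759.

\bibitem[Ush06]{Usher} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\end{thebibliography}

\end{document}
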